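\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title{\large\textbf{COUNTING POSITIVE SOLUTIONS OF MULTILINEAR EQUATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $k\geq 2$ the equation $x_1\cdots x_k+x_1+\cdots+x_k=n$ has $O_{k,\varepsilon}(n^{\varepsilon})$ solutions in positive integers. For $k=3,4$ this was conjectured by Conrey and Shah, who obtained the exponents $\frac13+\varepsilon$ and $\frac12+\varepsilon$. More generally, for every multilinear polynomial $P$ with nonnegative integer coefficients, we determine the optimal exponent for the number of positive solutions of $P(x)=n$. The proofs use the minimal model program and the recent uniform Bombieri--Lang theorem of Alp\"oge et al.
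\end{abstract}

\section{Introduction} \label{Sec1}

Let $P\in\Z[x_1,\ldots,x_k]$ be a polynomial with nonnegative coefficients in which every variable occurs, and let $r_P(n)$ be the number of solutions of $P(x)=n$ in positive integers. An estimate involving $\varepsilon$ is always asserted for every $\varepsilon>0$, and $|x|$ denotes the largest absolute value of a coordinate of $x$.

If $P=x_1\cdots x_k$, then $r_P$ is the $k$-fold divisor function, and the classical divisor bound says that $r_P(n)\ll_{k,\varepsilon}n^{\varepsilon}$. Its proof depends on unique factorization, and for $k\geq 3$ it breaks down once terms of lower order are added to $P$. The basic example is
$$
R_k(n):=\#\{x\in\Z_{>0}^k : x_1\cdots x_k+x_1+\cdots+x_k=n\}.
$$
The case $k=2$ reduces to the divisor bound, because the equation reads $(x_1+1)(x_2+1)=n+1$. Conrey and Shah studied the next two cases.

\begin{conjecture} \label{conj1a}
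(\cite[Conjectures 1 and 3]{CS21}) We have $R_3(n)\ll_{\varepsilon}n^{\varepsilon}$ and $R_4(n)\ll_{\varepsilon}n^{\varepsilon}$.
\end{conjecture}

Two related questions are recorded in \cite{Hua12}. Conrey asked for the same bound for $xyz+x+y=n$, and Ford asked whether $xyz=a(x+y)+b$ has $O_{\varepsilon}(|ab|^{\varepsilon})$ nontrivial positive solutions for nonzero integers $a,b$. The following results are known towards Conjecture \ref{conj1a}. The pointwise bounds come from fixing all but the two largest variables and factoring.

\begin{proposition} \label{prop1b}
\begin{enumerate}
\item (\cite[Theorems 1 and 4]{CS21}) For $k=3,4$, the mean value of $R_k(n)$ over $n\leq T$ is asymptotic to $(\log T)^{k-1}/(k-1)!$.
\item (\cite[Theorem 2]{CS21}) $R_3(n)\ll n^{\frac13}\log n\,(\log\log n)^4$.
\item (\cite[Theorem 5]{CS21}) $R_4(n)\ll_{\varepsilon}n^{\frac12+\varepsilon}$.
\end{enumerate}
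\end{proposition}

Our arithmetic input is the uniform Bombieri--Lang theorem of Alp\"oge et al.\ \cite{Alp26}, stated as Theorem \ref{thm21a} below. According to \cite[Remark 2.17]{BP26}, its proof is so far available only as a Lean formalization. We use it as a black box, and all of our upper bounds depend on it. Ben-Porath \cite{BP26} has applied it to counting polynomials with a given Galois group. He cuts a variety into slices of general type, argues by induction on the dimension, and adjoins auxiliary variables so that the same number of cuts accounts for more points.

Our counting argument is of the same kind, with two further ingredients. The first is a tensor power trick. If the log canonical class of an affine variety $Y$ is pseudo-effective, then one cubic polynomial is enough to slice $Y^m$, however large $m$ is. The second is a way to verify this pseudo-effectivity for all the unknown subvarieties which arise in the induction. An affine surface for which it fails is covered by images of $\A^1$ (\cite{MS80, KMc99}). In arbitrary dimension we prove a weaker statement: there is a subvariety whose regular functions have a degree, as polynomials do.

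The geometry is carried out in Section \ref{Sec3}. In Section \ref{Sub41} we deduce a criterion for a family of affine varieties to satisfy a divisor bound, and in Sections \ref{Sub42} and \ref{Sub43} we apply it to equations. To state the results, fix positive integers $\mathbf{d}=(d_1,\ldots,d_k)$ and let $P$ be a polynomial of degree at most $d_i$ in each $x_i$. For a nonempty $I\subset\{1,\ldots,k\}$, let $P_I$ be the coefficient of $\prod_{i\in I}x_i^{d_i}$ in $P$, which is a polynomial in the variables $x_j$ ($j\notin I$). We call a zero $x$ of $P$ \emph{nondegenerate} if $P_I(x)\neq0$ for every nonempty $I$.

\begin{theorem} \label{thm1c}
Let $P\in\Z[x_1,\ldots,x_k]$ have degree at most $d_i$ in each $x_i$.
\begin{enumerate}
\item (Proposition \ref{prop42a}) For $B\geq1$, the number of nondegenerate zeros $x\in\Z^k$ of $P$ with $|x|\leq B$ is $O_{\mathbf{d},\varepsilon}(B^{\varepsilon})$.
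\item (Proposition \ref{prop42b}) If the coefficients of $P$ are nonnegative and $x_1^{d_1}\cdots x_k^{d_k}$ occurs in $P$, then $r_P(n)\ll_{\mathbf{d},\varepsilon}n^{\varepsilon}$.
\end{enumerate}
\end{theorem}

The implied constants do not depend on the coefficients of $P$. This answers the questions of Conrey and Ford (Proposition \ref{prop43a}), and it also allows us to treat every multilinear polynomial with nonnegative coefficients. Write such a polynomial as
\begin{equation} \label{eq1a}
P=\sum_{e\in\EE}c_e\prod_{i\in e}x_i,
\end{equation}
where $\EE$ is a family of sets whose union is $\{1,\ldots,k\}$ and the $c_e$ are positive integers. Define
\begin{equation} \label{eq1b}
\sigma(P):=\max\Big\{w_1+\cdots+w_k : w_i\geq0 \text{ for all } i,\ \sum_{i\in e}w_i\leq1\text{ for all }e\in\EE\Big\}.
\end{equation}
For example, the $j$-th elementary symmetric polynomial has $\sigma(P)=k/j$. We can now state our main theorem.

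\begin{theorem} \label{thm1d}
(Theorem \ref{thm43b})
\begin{enumerate}
\item For every polynomial $P$ as in (\ref{eq1a}), we have
$$
r_P(n)\ll_{P,\varepsilon}n^{\sigma(P)-1+\varepsilon},
$$
and $\sigma(P)-1$ cannot be replaced by a smaller number.
\item For every $k\geq2$, we have $R_k(n)\ll_{k,\varepsilon}n^{\varepsilon}$. In particular, Conjecture \ref{conj1a} is true.
\end{enumerate}
\end{theorem}

\section{Preliminaries} \label{Sec2}

We regard $\Qb$ as a subfield of $\C$. Varieties are reduced and irreducible over $\Qb$ or $\C$, and subvarieties are closed. A closed subset of $\A^N$ has \emph{complexity at most $\kappa$} if $N\leq\kappa$ and it is the zero set of polynomials of degree at most $\kappa$. Such a set has $O_{\kappa}(1)$ irreducible components, each of complexity $O_{\kappa}(1)$.

\subsection{Known results on varieties of general type} \label{Sub21}

A variety of positive dimension is of general type if a smooth projective model of it has big canonical class. For brevity, we call a variety \emph{exceptional} if it has positive dimension and is not of general type.

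We quote the following theorem in the form given in \cite[Theorem 2.16]{BP26}. Uniform statements of this kind go back to Caporaso--Harris--Mazur \cite{CHM97} and Abramovich--Voloch \cite{AV96}, who derived them from Lang's conjectures.

\begin{theorem} \label{thm21a}
(\cite{Alp26}) For every $\kappa\geq1$ there is a constant $C_{\kappa}$ such that the following holds. If $V\subset\A^N_{\Qb}$ is a closed set of complexity at most $\kappa$, then $V\cap\Q^N$ is covered by at most $C_{\kappa}$ subvarieties of $V$ of complexity at most $C_{\kappa}$, each of which is a point or is exceptional.
\end{theorem}

The next lemma is well known, and we recall its proof.

\begin{lemma} \label{lem21b}
Let $V$ be a complex variety of general type. The union of the exceptional subvarieties of $V$ is contained in a countable union of proper closed subsets of $V$.
\end{lemma}

\begin{proof}
The statement is birational, so we may assume that $V$ is smooth and projective. Stratifying the Hilbert scheme and resolving singularities, we obtain countably many smooth projective families $\mathcal{Z}\to H$ over smooth varieties, with morphisms $\mathcal{Z}\to V$, such that every fiber maps birationally onto a subvariety of $V$ and every subvariety of positive dimension arises in this way.

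Suppose that $\mathcal{Z}\to V$ is dominant. After cutting $H$ by general hyperplanes, it becomes dominant and generically finite. By the ramification formula and adjunction, the canonical class of a general fiber of the smaller family is the sum of an effective divisor and the pullback of $K_V$, and this pullback is big. So some fiber of $\mathcal{Z}\to H$ is of general type, and then all of them are by the invariance of plurigenera \cite{Siu02}. Hence every exceptional subvariety lies in the image of a family which is not dominant.
\end{proof}

\subsection{Log models and the minimal model program} \label{Sub22}

Let $Y$ be a complex affine variety of positive dimension. A \emph{log model} of $Y$ is a smooth projective variety $X$ with a reduced simple normal crossing (snc) divisor $D$ and a proper birational morphism $X\setminus D\to Y$. We say that $Y$ is \emph{log pseudo-effective} if $K_X+D$ is pseudo-effective.

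This does not depend on the log model. Indeed, any two log models are dominated by a third. If $p:(W,\Delta)\to(X,D)$ is a morphism of log models, then $\Delta=p^{-1}(D)$ by properness, and $K_W+\Delta-p^*(K_X+D)$ is an effective divisor contracted by $p$. Since a product of log models is a log model of the product, all powers $Y^m$ of a log pseudo-effective variety are log pseudo-effective.

We use the terminology of \cite{KM98}, and write $a(E;X,D)$ for the discrepancy of a divisor $E$ over $X$.

\begin{proposition} \label{prop22a}
Let $X$ be a smooth complex projective variety and $D$ be a reduced snc divisor such that $K_X+D$ is not pseudo-effective.
\begin{enumerate}
\item (\cite[Corollary 1.3.3]{BCHM10}, \cite[Theorem 1.7]{HH20}) There is a birational map $X\dashrightarrow X'$ whose inverse contracts no divisor, with the following properties. If $D'$ is the pushforward of $D$, then $(X',D')$ is a projective $\Q$-factorial dlt pair, and it has a Mori fiber space structure $\pi:X'\to T$. Thus $\pi$ is a contraction of relative Picard number one, $\dim T<\dim X'$, and $-(K_{X'}+D')$ is $\pi$-ample.
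\item (\cite[Theorems 3.7 and 3.35]{KM98}) If $T$ is a point, then every numerically trivial Cartier divisor on $X'$ is principal.
\item (\cite[Theorem 4.16]{Kol13}) If $D_1\neq D_2$ are components of $D'$, then $(X',D')$ is snc at the generic point of each component of $D_1\cap D_2$.
\end{enumerate}
\end{proposition}

Part (1) is stated for klt pairs in \cite{BCHM10}. The dlt case follows in the usual way, by using a small multiple of the ample scaling divisor to perturb $D$ to a klt boundary.

\subsection{Limits of varieties} \label{Sub23}

To obtain uniform constants we use ultraproducts, as in \cite[Appendix A]{BGT11}. Fix a nonprincipal ultrafilter on the positive integers. A statement holds for \emph{almost all} $j$ if the set of $j$ for which it holds belongs to the ultrafilter. The ultrapower of $\Qb$ is an algebraically closed field with the cardinality of the continuum, so we may identify it with $\C$ as an extension of $\Qb$.

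Every sequence $z_j\in\Qb^N$ then has a \emph{limit} $z_*\in\C^N$, and every point of $\C^N$ is a limit. Taking limits of coefficients, we define the limit of a sequence of polynomials of bounded degree. If $Z_j\subset\A^N_{\Qb}$ are closed sets of bounded complexity, we may define them by a fixed number of equations of bounded degree. The limits of these equations define a closed set $Z_*\subset\A^N_{\C}$, and $z_*\in Z_*$ if and only if $z_j\in Z_j$ for almost all $j$.

\begin{lemma} \label{lem23a}
\begin{enumerate}
\item If $Z_j$ is irreducible of dimension $r$ for almost all $j$, then so is $Z_*$.
\item If $Z_j$ is exceptional for almost all $j$, then so is $Z_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_j$ be the vector of coefficients of the equations of $Z_j$, and let $H$ be the smallest closed set defined over $\Qb$ which contains $t_*$. Then $H$ is irreducible, and each nonempty open subset of $H$ defined over $\Qb$ contains $t_j$ for almost all $j$. Consider the family of zero sets parametrized by $H$. Its fiber at $t_j$ is $Z_j$, and $Z_*$ is a base change of its geometric generic fiber.

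Over a nonempty open subset of $H$, the fibers have the same dimension and the same number of irreducible components as the geometric generic fiber. This proves (1), and shows in the situation of (2) that $Z_*$ is irreducible of positive dimension. Suppose that the geometric generic fiber is of general type. Choose a smooth projective model of it, and write a multiple of the canonical class as the sum of an ample divisor and an effective divisor. These data spread out over a finite cover of a nonempty open subset of $H$. So $Z_j$ is of general type for almost all $j$, which proves (2).
\end{proof}

\section{Structure of affine varieties} \label{Sec3}

All varieties in this section are complex. We divide affine varieties of positive dimension into two classes, according to whether they are log pseudo-effective, and prove one statement for each class.

\begin{proposition} \label{prop3a}
Let $V\subset\A^N$ be log pseudo-effective. Then there are a polynomial $G\in\Z[x_1,\ldots,x_N]$ of degree at most $3$ and a countable union $\Theta$ of proper closed subsets of $V$, such that every exceptional subvariety of $V$ on which $G$ is constant is contained in $\Theta$.
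\end{proposition}

\begin{proof}
Choose a resolution $\phi:W\to\overline{V}\subset\PP^N$ such that the pullback $M$ of the hyperplane at infinity has snc support $\Delta$. Then $(W,\Delta)$ is a log model of $V$, so $K_W+\Delta$ is pseudo-effective. Since $M-\Delta$ is effective and $M$ is big, the divisor
\begin{equation} \label{eq3a}
K_W+2M=(K_W+\Delta)+(M-\Delta)+M
\end{equation}
is big.

The cubic forms on $\PP^N$ pull back to a base point free subsystem of $|3M|$. By Bertini's theorem, every form in some nonempty Zariski open set cuts out a smooth nonempty divisor on $W$. Forms with integer coefficients are Zariski dense, so we may choose one of them in this open set. Let $G$ be its dehomogenization and $W'\to W$ be the associated cyclic triple cover (\cite[Section 4.1.B]{Laz04}). Then $W'$ is smooth and irreducible, and $K_{W'}$ is the pullback of (\ref{eq3a}). Hence
$$
V':=\{(x,w)\in V\times\A^1 : w^3=G(x)\},
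$$
which is birational to $W'$, is a variety of general type.

Apply Lemma \ref{lem21b} to $V'$, and let $\Theta$ be the image of the resulting countable union under the finite morphism $V'\to V$. If $Z\subset V$ is exceptional and $G=c$ on $Z$, then $Z\times\{c^{1/3}\}$ is an exceptional subvariety of $V'$. Therefore $Z\subset\Theta$.
\end{proof}

Let $Z$ be an affine variety of positive dimension. A \emph{degree function} on $Z$ is a map $\deg=-v$, where $v$ is a discrete valuation of $\C(Z)$ which is trivial on $\C$, such that $\deg f>0$ for every nonconstant $f\in\C[Z]$.

\begin{proposition} \label{prop3b}
Let $Y$ be an affine variety of positive dimension which is not log pseudo-effective, and let $U\subset Y$ be a nonempty open set. Then some subvariety of $Y$ which meets $U$ has a degree function.
\end{proposition}

\begin{proof}
Among the subvarieties of $Y$ of positive dimension which meet $U$ and are not log pseudo-effective, choose $Z$ of the smallest dimension $r$. Let $(X,D)$ be a log model of $Z$, and let $(X',D')$ and $\pi:X'\to T$ be as in Proposition \ref{prop22a}.

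It is enough to show that $D'$ has at most one component. Indeed, every prime divisor of $X'$ comes from a prime divisor of $X$, so the poles of any $f\in\C[Z]$ on $X'$ are contained in $D'$. A nonconstant function on a normal projective variety has a pole. Hence $D'$ is then a prime divisor, and $-\ord_{D'}$ is a degree function on $Z$. If $r=1$, then $K_{X'}+D'$ has negative degree and $D'$ is at most one point. From now on we assume that $r\geq2$.

Let $(W,\Delta)$ be a log model of $Z$ which dominates $(X,D)$ and for which $q:W\to X'$ is a morphism. We are free to blow up $W$ further. Since $q_*\Delta=D'$, we have
\begin{equation} \label{eq3b}
K_W+\Delta=q^*(K_{X'}+D')+\sum_E b_EE,\qquad b_E\leq a(E;X',D')+1,
\end{equation}
where $E$ runs through the prime divisors of $W$ with $\dim q(E)\leq r-2$. Let $L$ be the pullback to $W$ of an ample divisor on $X'$.

Suppose that $W$ has a surjective morphism to a variety of dimension strictly between $0$ and $r$, and let $F$ be a component of a general fiber. Then $F$ is smooth, $\Delta|_F$ is a reduced snc divisor, $K_F=K_W|_F$, and $F\to q(F)$ is birational. The pair $(F,\Delta|_F)$ is a log model of the image of $F\setminus\Delta$ in $Z$, and this image is a subvariety which meets $U$. By the minimality of $r$, the divisor $(K_W+\Delta)|_F$ is pseudo-effective. As $L$ is nef, we obtain
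\begin{equation} \label{eq3c}
(K_W+\Delta)\cdot F\cdot L^{\dim F-1}\geq0.
\end{equation}
We use this inequality twice.

\begin{enumerate}
\item[(i)] \emph{$T$ is a point.} Otherwise take the morphism $\pi\circ q$. Each $q(E)$ meets a general fiber of $\pi$ in codimension at least $2$, so $E\cdot F\cdot L^{\dim F-1}=0$. On the other hand $-(K_{X'}+D')$ is ample on $q(F)$. By (\ref{eq3b}), the left-hand side of (\ref{eq3c}) is negative, a contradiction.

\item[(ii)] \emph{$D'$ has at most one component.} By (i), $X'$ has Picard number one and $-(K_{X'}+D')$ is ample. Suppose that $D_1\neq D_2$ are components of $D'$. By $\Q$-factoriality and Proposition \ref{prop22a}(2), there is a rational function $u$ with
$$
\operatorname{div}(u)=n_1D_1-n_2D_2
$$
for some positive integers $n_1,n_2$. It defines a morphism from $X'\setminus(D_1\cap D_2)$ to $\PP^1$. We may assume that $u:W\to\PP^1$ is a morphism. Let $F$ be a component of $u^{-1}(c)$ for a general $c$. Then
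$$
q^*(K_{X'}+D')\cdot F\cdot L^{r-2}<0\quad\text{and}\quad E\cdot F\cdot L^{r-2}\geq0
$$
for every $E$ in (\ref{eq3b}). To contradict (\ref{eq3c}), it suffices to prove that $b_E\leq0$ whenever $E\cdot F\cdot L^{r-2}>0$.

For such an $E$, the set $q(E\cap F)$ has dimension $r-2$, so it equals $q(E)$. Thus the image of $E$ under $(q,u):W\to X'\times\PP^1$ contains $q(E)\times\{c\}$. There are finitely many $E$ and $c$ is general, so this image is all of $q(E)\times\PP^1$. It follows that $u$ is undefined along $q(E)$, and hence $q(E)$ is a component of $D_1\cap D_2$. It also follows that $(q,u)$ does not contract $E$, so $E$ appears as a divisor on the normalization of the closed graph of $u$ in $X'\times\PP^1$.

By Proposition \ref{prop22a}(3), the local ring of $X'$ at the generic point of $q(E)$ is regular, with parameters $t_1,t_2$ defining $D_1,D_2$, and no other component of $D'$ passes through this point. Over this local ring the graph of $u$ is the blow-up of the ideal $(t_1^{n_1},t_2^{n_2})$. Its normalization is the weighted blow-up with weights $(\nu_1,\nu_2)=(n_2,n_1)/\gcd(n_1,n_2)$, and $E$ is the divisor which it extracts. Therefore
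$$
a(E;X',D')=(\nu_1+\nu_2-1)-(\nu_1+\nu_2)=-1,
$$
and $b_E\leq0$ by (\ref{eq3b}). \qedhere
\end{enumerate}
\end{proof}

\section{Counting integer solutions} \label{Sec4}

\subsection{Families of affine varieties} \label{Sub41}

We need the following form of the Schwartz--Zippel lemma.

\begin{lemma} \label{lem41a}
Let $Y\subset\A^N_{\Qb}$ be a variety and $S\subset Y$ be a finite set. Suppose that every polynomial of degree at most $d$ which is not identically zero on $Y$ has at most $\mu$ zeros in $S$. Then every polynomial $h$ of degree at most $d$ which is not identically zero on $Y^m$ has at most $m\mu|S|^{m-1}$ zeros in $S^m$.
\end{lemma}

\begin{proof}
The case $m=1$ is the hypothesis. For $m>1$, choose $y\in Y$ such that $h(\cdot,y)$ is not identically zero on $Y^{m-1}$. By induction, $h(x',y)=0$ for at most $(m-1)\mu|S|^{m-2}$ points $x'\in S^{m-1}$, and each of these extends to at most $|S|$ zeros of $h$. For every other $x'$, the polynomial $h(x',\cdot)$ is not identically zero on $Y$, so it has at most $\mu$ zeros in $S$.
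\end{proof}

Fix polynomials $f_1,\ldots,f_s,g\in\Qb[x_1,\ldots,x_N,t_1,\ldots,t_l]$. For $t\in\C^l$, let $\XX_t\subset\A^N$ be the zero set of $f_1(\cdot,t),\ldots,f_s(\cdot,t)$. For a closed set $Y\subset\XX_t$ and $B\geq1$, put
$$
S(Y,t,B):=\{x\in Y\cap\Z^N : |x|\leq B,\ g(x,t)\neq0\}.
$$

\begin{theorem} \label{thm41b}
Assume that for every $t\in\C^l$, the polynomial $g(\cdot,t)$ vanishes on each complex subvariety of $\XX_t$ which has a degree function. Then
$$
|S(\XX_t,t,B)|\ll_{\varepsilon}B^{\varepsilon}
$$
uniformly for $t\in\Qb^l$ and $B\geq1$.
\end{theorem}

\begin{proof}
The sets $\XX_t$ have bounded complexity. So it suffices to prove, by induction on $r$, that for every $\kappa$ we have
\begin{equation} \label{eq41a}
|S(Y,t,B)|\ll_{\kappa,\varepsilon}B^{\varepsilon}
\end{equation}
for all $t\in\Qb^l$ and all closed sets $Y\subset\XX_t$ over $\Qb$ of dimension at most $r$ and complexity at most $\kappa$. Passing to components, we may assume that $Y$ is irreducible of dimension $r$. The case $r=0$ is clear.

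Let $r\geq1$ and suppose that (\ref{eq41a}) fails. Then there are $\delta>0$ and a sequence of $r$-dimensional varieties $Y_j\subset\XX_{t_j}$ of bounded complexity such that the sets $S_j:=S(Y_j,t_j,B_j)$ satisfy
\begin{equation} \label{eq41b}
|S_j|\geq jB_j^{\delta}.
\end{equation}
In particular $B_j\to\infty$.

By Lemma \ref{lem23a}, the limit $Y_*$ is an $r$-dimensional subvariety of $\XX_{t_*}$. The open set $U\subset Y_*$ on which $g(\cdot,t_*)\neq0$ is nonempty, since it contains the limit of any sequence of points of $S_j$. By assumption, no subvariety of $Y_*$ with a degree function meets $U$. Hence $Y_*$ is log pseudo-effective by Proposition \ref{prop3b}.

Fix an integer $m\geq4/\delta$. Apply Proposition \ref{prop3a} to $Y_*^m\subset\A^{Nm}$ to obtain $G$ and $\Theta$. Note that $G$ has integer coefficients and does not depend on $j$. Choose complex polynomials $h^{(1)},h^{(2)},\ldots$, none identically zero on $Y_*^m$, whose zero sets cover $\Theta$. Write each $h^{(i)}$ as the limit of polynomials $h^{(i)}_j$ over $\Qb$ of degree at most $\deg h^{(i)}$. We make two estimates.

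\begin{itemize}
\item The polynomial $G$ takes $O(B_j^3)$ values on $S_j^m$. For each value $c$, apply Theorem \ref{thm21a} to $Y_j^m\cap\{G=c\}$. The complexity of this set is bounded independently of $j$ and $c$, so one constant $C$ works in all cases. Let $\Sigma_j$ be the set of points of $S_j^m$ which lie on an exceptional subvariety of $Y_j^m$ of complexity at most $C$ on which $G$ is constant. Each level set of $G$ contains at most $C$ points of $S_j^m\setminus\Sigma_j$. Since $|S_j|^m\geq B_j^4$ by (\ref{eq41b}), we obtain
\begin{equation} \label{eq41c}
|S_j^m\setminus\Sigma_j|\ll B_j^3\leq B_j^{-1}|S_j|^m.
\end{equation}

\item Fix $i$. A polynomial of degree at most $\deg h^{(i)}$ which is not identically zero on $Y_j$ cuts out a closed subset of $Y_j$ of dimension less than $r$ and complexity $O_i(1)$. By the induction hypothesis, it has $O_i(B_j^{\delta/2})$ zeros in $S_j$. For almost all $j$, the polynomial $h_j^{(i)}$ is not identically zero on $Y_j^m$. For these $j$, Lemma \ref{lem41a} and (\ref{eq41b}) give
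\begin{equation} \label{eq41d}
\#\{x\in S_j^m : h_j^{(i)}(x)=0\}\ll_i B_j^{-\delta/2}|S_j|^m.
\end{equation}
\end{itemize}

By (\ref{eq41c}) and (\ref{eq41d}), for each fixed $i$ and almost all $j$ there is a point of $\Sigma_j$ at which none of $h_j^{(1)},\ldots,h_j^{(i)}$ vanishes. Whenever $\Sigma_j$ is nonempty, choose $z_j\in\Sigma_j$ which has this property for the largest possible $i\in\{0,\ldots,j\}$. Then for each $i$ we have $h_j^{(i)}(z_j)\neq0$ for almost all $j$. Hence $z_*\notin\Theta$.

On the other hand, $z_j$ lies on an exceptional subvariety $Z_j\subset Y_j^m$ of complexity at most $C$ on which $G$ is constant. By Lemma \ref{lem23a}, the limit $Z_*$ is an exceptional subvariety of $Y_*^m$. It contains $z_*$, and $G$ is constant on it. So $z_*\in\Theta$ by the choice of $\Theta$, which is a contradiction.
\end{proof}

\subsection{Polynomials with a leading monomial} \label{Sub42}

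Fix positive integers $\mathbf{d}=(d_1,\ldots,d_k)$. In this section $P$ has degree at most $d_i$ in each $x_i$, and $P_I$ is defined as in Section \ref{Sec1}.

\begin{proposition} \label{prop42a}
Let $P$ have coefficients in $\Qb$. For $B\geq1$, the number of nondegenerate zeros $x\in\Z^k$ of $P$ with $|x|\leq B$ is $O_{\mathbf{d},\varepsilon}(B^{\varepsilon})$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm41b} with the coefficients of $P$ as the parameters $t$, with the single equation $P=0$, and with $g=\prod_{I\neq\emptyset}P_I$. To check its assumption, let $P$ have complex coefficients and let $Z\subset\{P=0\}$ be a subvariety with a degree function.

Let $I$ be the set of $i$ such that $x_i$ is nonconstant on $Z$. It is nonempty because $\dim Z>0$, and $\deg x_i>0$ for all $i\in I$. The other coordinates are constant on $Z$, so in $\C[Z]$ we have a relation
$$
0=\sum_{0\leq b_i\leq d_i\ (i\in I)}\gamma_b\prod_{i\in I}x_i^{b_i}\qquad(\gamma_b\in\C).
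$$
The monomial $\prod_{i\in I}x_i^{d_i}$ has strictly larger degree than all the others. By the ultrametric inequality, its coefficient must be zero. This coefficient is the constant value of $P_I$ on $Z$, so $g$ vanishes on $Z$.
\end{proof}

\begin{proposition} \label{prop42b}
Suppose that $P$ has nonnegative integer coefficients and that $x_1^{d_1}\cdots x_k^{d_k}$ occurs in $P$. Then $r_P(n)\ll_{\mathbf{d},\varepsilon}n^{\varepsilon}$.
\end{proposition}

\begin{proof}
For every nonempty $I$, the polynomial $(P-n)_I=P_I$ is nonzero and has nonnegative coefficients. So every positive solution of $P(x)=n$ is a nondegenerate zero of $P-n$. It also satisfies $|x|\leq n$. Now apply Proposition \ref{prop42a} with $B=n$.
\end{proof}

\begin{remark} \label{rmk42c}
Degenerate zeros have to be excluded in Proposition \ref{prop42a}: the surface $xyz+x+y+z=n$ contains the line $z=0$, $x+y=n$. In Proposition \ref{prop42b} the leading monomial is divisible by all the other monomials, and it would not be enough for it to have the largest total degree. For instance, $xyz+x^2+y^2+z^2=t^2+4$ has the $t-1$ positive solutions $(2,y,t-y)$.
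\end{remark}

\subsection{Multilinear case} \label{Sub43}

We first give three applications with $\mathbf{d}=(1,\ldots,1)$. In the second one, we regard a solution as trivial if $xz=a$ or $yz=a$, because the equation then leaves one of the variables free.

\begin{proposition} \label{prop43a}
\begin{enumerate}
\item The equation $xyz+x+y=n$ has $O_{\varepsilon}(n^{\varepsilon})$ solutions in positive integers.
\item For nonzero integers $a,b$, the equation $xyz=a(x+y)+b$ has $O_{\varepsilon}(|ab|^{\varepsilon})$ solutions in positive integers with $xz\neq a$ and $yz\neq a$.
\item The number of integers $1\leq a\leq n$ for which the Euclidean algorithm for $(n,a)$ ends after $k$ divisions is $O_{k,\varepsilon}(n^{\varepsilon})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item This is a case of Proposition \ref{prop42b}.

\item For $P=xyz-a(x+y)-b$, the polynomials $P_I$ are $yz-a$, $xz-a$, $xy$, $x$, $y$, $z$ and $1$. So the solutions in question are nondegenerate. Put $A=\max(|a|,|b|)$. Dividing the equation by $xy$ gives $z\leq3A$. The identity
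$$
(xz-a)(yz-a)=a^2+bz,
$$
in which both factors are nonzero integers, then gives $x,y\leq5A^2$. Apply Proposition \ref{prop42a} with $B=5A^2$.

\item Define the continuants by $Q_0=1$, $Q_1=x_1$ and $Q_i=x_iQ_{i-1}+Q_{i-2}$. Then $Q_k$ is multilinear, has nonnegative coefficients and contains $x_1\cdots x_k$. The successive quotients $x_1,\ldots,x_k$ in the algorithm are positive, determine $a$, and satisfy $Q_k(x)=n/\gcd(a,n)$. So the number of $a$ is at most $\sum_{n'\mid n}r_{Q_k}(n')$, and Proposition \ref{prop42b} applies. \qedhere
\end{enumerate}
\end{proof}

A general multilinear polynomial has no leading monomial. However, on each dyadic box one of its monomials is the largest, and we can fix the variables which do not occur in it. The uniformity in Proposition \ref{prop42b} then gives the main theorem.

\begin{theorem} \label{thm43b}
\begin{enumerate}
\item For every polynomial $P$ as in (\ref{eq1a}), we have
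\begin{equation} \label{eq43a}
r_P(n)\ll_{P,\varepsilon}n^{\sigma(P)-1+\varepsilon},
\end{equation}
and $\sigma(P)-1$ cannot be replaced by a smaller number.
\item For every $k\geq2$, we have $R_k(n)\ll_{k,\varepsilon}n^{\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item Put $\sigma=\sigma(P)$ and $c=P(1,\ldots,1)$, and let $n\geq2$. Every positive solution of $P(x)=n$ has $|x|\leq n$. So the solutions are covered by $O((\log n)^k)$ boxes $B_i\leq x_i<2B_i$, where each $B_i\geq1$ is a power of $2$. Fix a box which contains a solution, and write $B_e=\prod_{i\in e}B_i$.

We have $B_e\leq n$ for all $e\in\EE$. Hence the numbers $w_i=\log B_i/\log n$ satisfy the conditions in (\ref{eq1b}), and $B_1\cdots B_k\leq n^{\sigma}$. Choose a nonempty $e\in\EE$ for which $B_e$ is the largest. Then $n\leq2^kcB_e$, so the number of choices for the variables $x_i$ ($i\notin e$) in the box is
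$$
\frac{B_1\cdots B_k}{B_e}\leq2^kc\,n^{\sigma-1}.
$$
For each choice, $P$ becomes a multilinear polynomial in the variables $x_i$ ($i\in e$), with nonnegative integer coefficients, in which $\prod_{i\in e}x_i$ occurs. By Proposition \ref{prop42b} it represents $n$ in $O_{k,\varepsilon}(n^{\varepsilon})$ ways. Summing over the choices and the boxes gives (\ref{eq43a}).

For the optimality, let $w$ attain the maximum in (\ref{eq1b}) and let $T\geq1$. There are at least $2^{-k}T^{\sigma}$ integer points with $1\leq x_i\leq T^{w_i}$ for all $i$, and each of them has $P(x)\leq cT$. Therefore
$$
\sum_{n\leq cT}r_P(n)\geq2^{-k}T^{\sigma}.
$$
Since $\sigma\geq1$, this rules out $r_P(n)\ll n^{\theta}$ for every $\theta<\sigma-1$.

\item The polynomial $P=x_1\cdots x_k+x_1+\cdots+x_k$ contains $x_1\cdots x_k$, so $\sigma(P)=1$. \qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{BCHM10}

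\bibitem[AV96]{AV96} D. Abramovich and J. F. Voloch, Lang's conjectures, fibered powers, and uniformity, New York J. Math. 2 (1996), 20--34.

\bibitem[Alp26]{Alp26} L. Alp\"oge et al., Uniform Bombieri--Lang, Lean formalization (2026). Cited through \cite[Theorem 2.16]{BP26}.

\bibitem[BP26]{BP26} O. Ben-Porath, Enumerative Galois theory via uniform Bombieri--Lang, arXiv:2612.46628.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BGT11]{BGT11} E. Breuillard, B. Green and T. Tao, Approximate subgroups of linear groups, Geom. Funct. Anal. 21 (2011), 774--819.

\bibitem[CHM97]{CHM97} L. Caporaso, J. Harris and B. Mazur, Uniformity of rational points, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem[CS21]{CS21} B. Conrey and N. Shah, Which numbers are not the sum plus the product of three positive integers?, arXiv:2112.15551.

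\bibitem[HH20]{HH20} K. Hashizume and Z.-Y. Hu, On minimal model theory for log abundant lc pairs, J. Reine Angew. Math. 767 (2020), 109--159.

\bibitem[Hua12]{Hua12} J.-J. Huang, A mean value theorem for the Diophantine equation $axy-x-y=n$, Acta Math. Hungar. 134 (2012), 68--78.

\bibitem[KMc99]{KMc99} S. Keel and J. McKernan, Rational curves on quasi-projective surfaces, Mem. Amer. Math. Soc. 140 (1999), no. 669.

\bibitem[Kol13]{Kol13} J. Koll\'ar, Singularities of the Minimal Model Program, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, Birational Geometry of Algebraic Varieties, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, Positivity in Algebraic Geometry I, Springer, 2004.

\bibitem[MS80]{MS80} M. Miyanishi and T. Sugie, Affine surfaces containing cylinderlike open sets, J. Math. Kyoto Univ. 20 (1980), 11--42.

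\bibitem[Siu02]{Siu02} Y.-T. Siu, Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type, in Complex Geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

\end{thebibliography}

\end{document}
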